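\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\title{Failure of Sinai's theorem for asymptotically Brownian potentials in dimension two and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the nearest-neighbor random walk $S$ on $\Z^d$ driven by a random potential. If $d=1$ and the potential is asymptotically Brownian, then $S_n$ is localized near a point determined by the environment and $S_n/(\log n)^2$ has a limit law. We prove that both statements are false in every dimension $d\geq2$. Our environment is stationary, mixing and uniformly elliptic, and its potential differs from L\'evy's Brownian motion by $O(\log|x|)$. The walk still lives on the scale $(\log n)^2$. However, at every large time, with probability bounded away from zero, its quenched law is split between two distant valleys, and $S_n/(\log n)^2$ does not converge in law.
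\end{abstract}

\section{Introduction}
\subsection{The model}
Given a function $V:\R^d\to\R$, called the \emph{potential}, assign to each edge $\{x,y\}$ of $\Z^d$ the conductance
\[
c(x,y):=\exp\Big(-V\Big(\frac{x+y}{2}\Big)\Big),\qquad\text{and put}\quad \mu(x):=\sum_{y\sim x}c(x,y).
\]
The \emph{random walk in the potential $V$} is the Markov chain $(S_n,\ n\geq0)$ which jumps from $x$ to a neighbor $y$ with probability $c(x,y)/\mu(x)$. It depends only on the increments of $V$, and it is uniformly elliptic when $V$ is Lipschitz.

For $d=1$ and i.i.d.\ bounded centered increments, this is the walk of Ya.~G.~Sinai \cite{Sinai}. His theorem has two parts. First, there is a point $m_n$, a function of the environment alone, such that $(S_n-m_n)/(\log n)^2\to0$ in probability. Second, $S_n/(\log n)^2$ converges in law. The localization was sharpened by A.~O.~Golosov \cite{Golosov}, and T.~Brox \cite{Brox} treated the diffusion in a Brownian potential. Independence is not essential: K.~Kawazu, Y.~Tamura and H.~Tanaka \cite{KTT} extended the theorem to asymptotically self-similar environments. On the line, the scaling limit of the potential thus determines that of the walk.

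For $d\geq2$ the corresponding scaling limit is L\'evy's Brownian motion, the continuous centered Gaussian field $W$ on $\R^d$ with $W(0)=0$ and $\bE[(W(x)-W(y))^2]=|x-y|$. E.~Marinari, G.~Parisi, D.~Ruelle and P.~Windey \cite{MPRW} argued that the logarithmic slowdown persists in such landscapes. R.~Durrett \cite{Durrett} made this rigorous: he obtained recurrence and the order of magnitude $(\log n)^2$ in every dimension. For diffusions, recurrence is due to H.~Tanaka \cite{Tanaka}, and exit times and subdiffusivity were studied by P.~Mathieu \cite{Mathieu1,Mathieu2}. See also the numerical work of C.~Monthus and T.~Garel \cite{MG}. These papers identify the scale of the motion. To our knowledge it has remained open whether the two parts of Sinai's theorem also hold for asymptotically Brownian potentials when $d\geq2$.

We answer both questions in the negative.

\subsection{Definitions and results}
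The environment consists of $W$ and of an independent family of Bernoulli variables. Its law is $\bP$. We write $P_x^V$ for the law of the walk started at $x$ in the fixed potential $V$, and $\mathbb{P}:=\bE[P_0^V(\cdot)]$ for the annealed law. Balls $B(x,R)$ are closed and Euclidean, and $e_1$ is the first coordinate vector. Here is the main result.

\begin{theorem}\label{main}
Let $d\geq2$. There is a random potential $V$ with the following properties.
\begin{enumerate}
\item[(i)] $V$ is Lipschitz with a deterministic constant. The increments of $V$ and the field $V-W$ are stationary and mixing under the translations of $\Z^d$, and $\sup_{[0,1]^d}|V-W|$ has an exponential moment. In particular, $V(x)-W(x)=O(\log|x|)$ almost surely as $|x|\to\infty$.
\item[(ii)] The sequence $\max_{j\leq n}|S_j|/(\log n)^2$ is tight under $\mathbb{P}$.
\item[(iii)] There is $c>0$ such that, for every sequence $(m_n)$ of measurable functions of the environment,
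\[
\liminf_{n\to\infty}\mathbb{P}\Big(|S_n-m_n|>\tfrac14(\log n)^2\Big)\geq c.
\]
\item[(iv)] $S_n/(\log n)^2$ does not converge in law under $\mathbb{P}$.
\end{enumerate}
\end{theorem}

By the theorem of J.~Koml\'os, P.~Major and G.~Tusn\'ady \cite{KMT}, the potential of Sinai's original walk can be coupled with a Brownian motion up to an error $O(\log|x|)$. Our potential is Brownian to the same precision. We do not decide what happens for the particular choice $V=W$. The theorem shows that, if localization or a limit law holds in that case, it is destroyed by errors which are harmless on the line.

The main step towards Theorem \ref{main} is a quenched statement: the probability with which the walk selects a valley can be prescribed, scale by scale. Throughout the paper,
\[
L=L_k:=4^k,\qquad \beta=\beta_k:=2^k=\sqrt{L}.
\]

\begin{theorem}\label{split}
Let $d\geq2$. There are $\eta\in(0,1/4)$ and $c>0$ for which the following holds. To each sequence $\bq=(q_k)$ in $[\eta,1-\eta]$ corresponds a potential $V=V^{\bq}$ satisfying (i) and (ii). For large $k$ there are an event $\mathcal{G}_k$ with $\bP(\mathcal{G}_k)\geq c$ and, on this event, sites $a_+,a_-$ with $a_+-a_-=4Le_1$, such that
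\begin{align*}
P_0^V(|S_n-a_+|\leq L/2)&=q_k+o(1),\\
P_0^V(|S_n-a_-|\leq L/2)&=1-q_k+o(1)
\end{align*}
as $k\to\infty$, uniformly on $\mathcal{G}_k$ and for $\beta\leq\log n\leq2\beta$.
\end{theorem}

The mechanism is the following. Take two deep valleys which merge at a level $s$, and surround each of them by a fence of height $O(\log L)$ along its contour at that level. Since $d\geq2$, the foot of such a fence is connected. A walk coming from above can therefore run along both fences before it climbs either, and their heights decide where it goes.

For this to work, both contours must be accessible from the starting point. This is a real constraint for a rough function, because one valley may encircle the other with a thin moat. We therefore introduce a definition. On $B(0,6)$ let
\[
F(x):=10\big(1-\big||x|-5\big|\big)^+-10\big(1-2|x-2e_1|\big)^+-10\big(1-2|x+2e_1|\big)^+.
\]
This is a flat floor with two pits, enclosed by a rim. For a continuous function $U$ on $B(0,6)$, let $s(U)$ be the infimum of $\max_\gamma U$ over the paths $\gamma$ joining $2e_1$ to $-2e_1$. Let $\mathcal{A}_\pm(U)$ be the component of $\pm2e_1$ in $\{U<s(U)\}$. These two sets are disjoint. We say that $U$ has an \emph{open pass} of radius $r$, and write $U\in\mathcal{O}_r$, if
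\begin{itemize}
\item $|U-F|\leq1/20$ on $B(0,6)$,
\item for each sign, $B(0,r)$ and $\mp2e_1$ lie in one connected component of $B(0,6)\setminus\mathcal{A}_\pm(U)$.
\end{itemize}
The set $\mathcal{O}_r$ is closed for the uniform norm. The first condition implies
\begin{equation}\label{basic}
|s(U)|\leq1/20,\qquad \mathcal{A}_\pm(U)\subset B(0,4.01).
\end{equation}

\begin{theorem}\label{pass}
Let $d\geq2$. There is $r\in(0,1)$ such that $\bP(W\in\mathcal{O}_r)>0$.
\end{theorem}

A moat can be arbitrarily shallow, so the support theorem does not give this result. We obtain it from exceptional lines on which $W$ has a point of decrease.

\subsection{The walk as an electrical network}
We collect here the standard facts that we use. The letters $c,C$ denote positive constants depending only on $d$.

In a finite connected network the effective resistance $R$ is a metric. It is at most the total resistance of a connecting path, and at least the inverse of the total conductance of a separating set of edges. With $\tau$ denoting hitting times,
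\begin{gather}
P_x(\tau_a<\tau_b)=\frac{R(x,b)+R(a,b)-R(x,a)}{2R(a,b)}\leq\frac{R(x,b)}{R(a,b)},\label{hit}\\
E_x[\tau_A]\leq\sum_y\mu(y)R(y,A).\label{time}
\end{gather}
Moreover $R(a,b)$ is a $1$-Lipschitz function of each edge resistance, and $1/R(a,b)$ is a $1$-Lipschitz function of each edge conductance. We refer to Chapter 2 of \cite{LP}.

All our potentials are $K$-Lipschitz with $K:=1+50\sqrt d$, so that $\mu(x)$ is comparable to $e^{-V(x)}$. Let $\mathcal{C}_k$ be the event that the walk climbs:
\[
\mathcal{C}_k:=\big\{\exists\, i<j\leq e^{2\beta}:\ |S_j-S_i|\leq2L^2,\ V(S_j)\geq V(S_i)+5\beta\big\}.
\]
Reversibility gives $P_x^V(S_j=y)\leq\mu(y)/\mu(x)$. By the Markov property and a union bound,
\begin{equation}\label{climb}
P_x^V(\mathcal{C}_k)\leq CL^{2d}e^{-\beta}.
\end{equation}
Since $|t^j(1-t^2)|\leq2/j$ on $[-1,1]$, the spectral theorem gives
\begin{equation}\label{spec}
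\big|P_x^V(S_{j+2}=y)-P_x^V(S_j=y)\big|\leq\frac2j\sqrt{\mu(y)/\mu(x)}.
\end{equation}

We also need three classical properties of $W$.
\begin{itemize}
\item[(W1)] Its increments are stationary and mixing under translations. Its law is invariant under rotations and reflections, and under the scalings $W\mapsto a^{-1/2}W(a\,\cdot)$, which are mixing for $a\neq1$.
\item[(W2)] If $g$ is smooth, compactly supported and $g(0)=0$, then $W+g$ and $W$ have equivalent laws (Cameron--Martin). In particular, on each ball $W$ has full support among the continuous functions vanishing at $0$.
\item[(W3)] $\bP(\sup_{B(0,a)}|W|>u\sqrt a)\leq Ce^{-cu^2}$ for $a,u>0$.
\end{itemize}

Section \ref{S21} produces the points of decrease of $W$. Section \ref{S22}, which does not depend on it, is deterministic and describes the walk near one pair of fences. In Section \ref{S3} we prove Theorems \ref{pass}, \ref{split} and \ref{main}, in this order.

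\section{Level sets of the environment and fences}

\subsection{Points of decrease of $W$ along lines}\label{S21}
The restriction of $W$ to a fixed line is a Brownian motion, so it has no point of decrease. We show that such points exist on exceptional lines, for a set of levels of positive measure. Exceptional points of increase were studied for the Brownian sheet by R.~C.~Dalang and T.~Mountford \cite{DM1,DM2}. We write the points of $\R^d$ as $(v,y)\in\R\times\R^{d-1}$, and $|T|$ is the Lebesgue measure of $T\subset\R$.

\begin{proposition}\label{descent}
Let $x_0\in\mathbb{Q}^d$. Almost surely, every neighborhood of $x_0$ contains a box $\Sigma=[u_1,u_2]\times J$ with rational vertices, for which there is a compact set $T\subset\R$ with $|T|>0$ such that
\begin{itemize}
\item $W>\max T$ on $\{u_1\}\times J$ and $W<\min T$ on $\{u_2\}\times J$,
\item for each $t\in T$ there are $y\in J$ and $u\in(u_1,u_2)$ with $W(\cdot,y)\geq t$ on $[u_1,u]$ and $W(\cdot,y)<t$ on $(u,u_2]$.
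\end{itemize}
\end{proposition}

\begin{proof}
Identify $[0,1]$ with a segment of the first axis of $\R^{d-1}$. For $\varepsilon\in[0,1]$, let $T_\varepsilon$ be the set of $t$ for which there are $y,u\in[0,1]$ with
\begin{equation}\label{dec}
\begin{gathered}
1\leq W(0,y)-t\leq2,\qquad W(v,y)\geq t\quad(0\leq v\leq u),\\
W(v,y)\leq t+\varepsilon-(v-u)\quad(u\leq v\leq2).
\end{gathered}
\end{equation}
These sets are compact and decrease to $T_0$ as $\varepsilon\downarrow0$. Also $|T_1|$ is integrable.

Fix $\varepsilon>0$. Let $\sigma$ be the first $v\geq0$ with $W(v,y)=t$, and let $E_y(t)$ be the event that $\sigma\leq1$ and (\ref{dec}) holds with $u=\sigma$. For a standard Brownian motion $B$, the probability that $B_v+v\leq\varepsilon$ on a given time interval $[0,l]$, $1\leq l\leq2$, is of order $\varepsilon$. Using $W(0,y)-t$ as the variable of integration and the strong Markov property, we get
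\begin{equation}\label{first}
c\varepsilon\leq\bE\int_\R\ind_{E_y(t)}\,dt\leq C\varepsilon.
\end{equation}
The function $N(t):=\int_0^1\ind_{E_y(t)}\,dy$ vanishes outside $T_\varepsilon$, and Lemma \ref{second} below gives $\bE\int N^2\leq C\varepsilon^2$. By the Cauchy--Schwarz inequality, $\bE|T_\varepsilon|\geq c$. Hence $|T_0|>0$ with positive probability.

On this event, cover the segment $[0,1]$ by finitely many rational cubes $J$ of side at most $1$, so small that $W$ oscillates by less than $1/4$ on $\{0\}\times J$ and on $\{2\}\times J$. Cover $\R$ by closed intervals $I$ of length $1/4$. For some $I$ and $J$, the compact set $T$ of those $t\in I$ which satisfy (\ref{dec}) with $\varepsilon=0$ and some $y\in J$ has positive measure. Since (\ref{dec}) implies $W(0,y)\geq t+1$ and $W(2,y)\leq t-1$, the box $[0,2]\times J$ has the two required properties.

Finally, by (W1) the event $\{|T_0|>0\}$ almost surely occurs for infinitely many of the fields $2^j(W(x_0+4^{-j}\cdot)-W(x_0))$.
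\end{proof}

The second moment bound rests on the fact that two parallel lines become independent once a differentiable part is removed.

\begin{lemma}\label{decomp}
There is $C_0\geq1$ with the following property. Let $\delta=|y-y'|>0$ and $\lambda=C_0/\delta$. Modulo a common additive constant, the pair $(W(\cdot,y),W(\cdot,y'))$ has the law of $(Y+\Xi,Y'+\Xi')$, where
\begin{itemize}
\item $Y$, $Y'$ and $(\Xi,\Xi')$ are independent,
\item $Y$ and $Y'$ are stationary Ornstein--Uhlenbeck processes, with equation $dY=-\lambda Y\,dv+dB$,
\item $\Xi$ and $\Xi'$ are $C^1$, and each of their derivatives has the law of $\lambda Y$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\zeta$ have density $\frac12(1+v^2)^{-3/2}$ and characteristic function $\varphi$. Then $|\varphi(\xi)|\leq1-c\min(\xi^2,1)$, and $|\varphi(\xi)|\leq C\xi^{-2}$ because the density has an integrable second derivative. So for $C_0$ large enough
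\[
|\varphi(\delta\xi)|\leq j(\xi):=\frac{\lambda^2}{\lambda^2+\xi^2},\qquad\xi\in\R.
\]
The functions $\sqrt{v^2+\delta^2}$ and $E|v+\delta\zeta|$ have the same second derivative and the same asymptotes, hence are equal. Therefore
\[
|v|=\frac1\pi\int_\R\frac{1-\cos v\xi}{\xi^2}\,d\xi,\qquad
\sqrt{v^2+\delta^2}=\frac1\pi\int_\R\frac{1-\varphi(\delta\xi)\cos v\xi}{\xi^2}\,d\xi.
\]
Let $\Xi_1$ and $\Xi_2$ be independent centered Gaussian processes, the first with stationary increments and the second stationary, such that
\begin{align*}
E(\Xi_1(v)-\Xi_1(0))^2&=\frac1{2\pi}\int\big(j(\xi)+\varphi(\delta\xi)\big)\frac{1-\cos v\xi}{\xi^2}\,d\xi,\\
E\,\Xi_2(v)\Xi_2(0)&=\frac1{4\pi}\int\big(j(\xi)-\varphi(\delta\xi)\big)\frac{\cos v\xi}{\xi^2}\,d\xi.
\end{align*}
Put $\Xi=\Xi_1+\Xi_2$ and $\Xi'=\Xi_1-\Xi_2$. Then
\begin{align*}
E(\Xi_v-\Xi_0)^2=E(\Xi'_v-\Xi'_0)^2&=\frac1\pi\int j(\xi)\frac{1-\cos v\xi}{\xi^2}\,d\xi,\\
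E(\Xi_v-\Xi'_0)^2&=\frac1\pi\int\frac{j(\xi)-\varphi(\delta\xi)\cos v\xi}{\xi^2}\,d\xi.
\end{align*}
By the first line, the derivatives have covariance $\frac\lambda2e^{-\lambda|v|}$, which is that of $\lambda Y$. On the other hand, $E[Y_vY_0]=\frac1{2\pi}\int(1-j(\xi))\xi^{-2}\cos v\xi\,d\xi$. Adding up, differences have variance $|v|$ along either line and $\sqrt{v^2+\delta^2}$ across the two lines. These variances determine the law modulo a common constant.
\end{proof}

\begin{lemma}\label{second}
For distinct $y,y'\in[0,1]$,
\[
\bE\int_\R\ind_{E_y(t)}\ind_{E_{y'}(t)}\,dt\leq C\varepsilon^2|y-y'|^{-3/4}.
\]
\end{lemma}

\begin{proof}
The integral is unchanged when a common constant is added to both lines. We may thus replace them by $X=Y+\Xi$ and $X'=Y'+\Xi'$. Given $(\Xi,\Xi')$, the two events are independent. Call $\gamma(t)$ and $\gamma'(t)$ their conditional probabilities. With $\|\cdot\|$ the uniform norm on $[0,2]$, put
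\[
M:=\sqrt\lambda+\|\dot\Xi\|+\|\dot\Xi'\|+\lambda E\|Y\|.
\]
Covering $[0,2]$ by at most $3\lambda$ intervals of length $1/\lambda$ and scaling, we find $E[M^{10}]\leq C\lambda^6$.

On $E_y(t)$, for $0\leq v\leq1/\lambda$ we have $X_{\sigma+v}-X_\sigma\leq\varepsilon$, and therefore $Y_{\sigma+v}\leq|Y_\sigma|+\varepsilon+\|\dot\Xi\|/\lambda$. The equation of $Y$ then yields
\[
B_{\sigma+v}-B_\sigma\leq\varepsilon+bv\quad(0\leq v\leq1/\lambda),\qquad b:=\lambda|Y_\sigma|+\lambda\varepsilon+2\|\dot\Xi\|.
\]
The maximum over $[0,1/\lambda]$ of a Brownian motion with drift $-b$ has a density bounded by $\sqrt\lambda+2b$. Also $\min(1,\lambda\varepsilon^2)\leq\varepsilon\sqrt\lambda$. By the strong Markov property at $\sigma$,
\[
\gamma(t)\leq C\varepsilon\,E\Big[\big(\sqrt\lambda+\|\dot\Xi\|+\lambda\|Y\|\big)\ind_{\{1\leq X_0-t\leq2\}}\,\Big|\,\Xi,\Xi'\Big].
\]
So $\sup\gamma$ and $\int\gamma$ are both at most $C\varepsilon M$, and the same holds for $\gamma'$. We distinguish whether $M\leq\lambda^{3/4}$ or not, and use (\ref{first}):
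\begin{align*}
E\int\gamma\gamma'&\leq C\varepsilon\lambda^{3/4}E\int\gamma+C\varepsilon^2E\big[M^2;\,M>\lambda^{3/4}\big]\\
&\leq C\varepsilon^2\lambda^{3/4}+C\varepsilon^2\lambda^{-6}E[M^{10}]\leq C\varepsilon^2\lambda^{3/4}.\qedhere
\end{align*}
\end{proof}

\subsection{Behavior of the walk near an open pass}\label{S22}
To obtain uniform ellipticity we first replace $W$ by the $1$-Lipschitz function
\[
\tW(x):=\inf_{y\in\R^d}\big(W(y)+|x-y|\big)\leq W(x).
\]
Let $u\geq d$. If $W-\tW>u$ somewhere in $[0,1]^d$, then for some $j\geq0$ the supremum of $|W|$ over $B(0,2^{j+1}u)$ exceeds $2^{j-1}u$. By (W3),
\begin{equation}\label{lip}
\bP\Big(\sup_{[0,1]^d}(W-\tW)>u\Big)\leq Ce^{-cu}.
\end{equation}
We can therefore fix an integer $C_1$ such that, with $w=w_k:=C_1k$, the ball $B(0,5L)$ contains at most $e^w$ edges and
\begin{equation}\label{close}
\bP\big(W-\tW\leq w\text{ on }B(0,6L)\big)\longrightarrow1.
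\end{equation}

Fix $r\in(0,1)$ and $\eta\in(0,1/4)$. We consider only $k\geq k_0$, where $k_0$ is so large that $w\geq100d$, $\beta\geq10^4w$ and $e^{-9w}\leq\eta$. For $z\in\Z^d$, call $(k,z)$ \emph{eligible} if
\[
U:=\beta^{-1}\big(W(z+L\,\cdot)-W(z)\big)\in\mathcal{O}_r\quad\text{and}\quad W-\tW\leq w\text{ on }B(z,6L).
\]
In that case we put $s:=W(z)+\beta s(U)$ and $a_\pm:=z\pm2Le_1$, and define the \emph{zone}
\[
D=D_{k,z}:=\{x\in B(z,5L):\ |\tW(x)-s|\leq100w\}.
\]
Let $\Lambda$ be the graph induced on $\Z^d\cap B(z,5L)$. We denote by $h^V(x)$ the probability that the walk on the finite network $\Lambda$, with potential $V$ and started at $x$, hits $a_+$ before $a_-$. Let $\tau$ be the hitting time of $\{a_+,a_-\}$.

\begin{proposition}\label{fence}
Let $(k,z)$ be eligible. There are a set $G\subset\Lambda$ and, for each $q\in[\eta,1-\eta]$, a $50\sqrt d$-Lipschitz function $\Phi^q_{k,z}:\R^d\to[0,50w]$ supported in $D\cap B(z,4.01L)$, with the following properties.
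\begin{enumerate}
\item[(a)] $G$ meets every lattice path from $a_+$ to $a_-$, and every lattice path from $B(z,rL)$ to $\{a_+,a_-\}$.
\end{enumerate}
If $V$ is any $K$-Lipschitz potential such that
\begin{equation}\label{hyp}
V=\tW+\Phi^q_{k,z}\ \text{ on }D,\qquad0\leq V-\tW\leq50w\ \text{ on }B(z,6L),
\end{equation}
then
\begin{enumerate}
\item[(b)] $h^V=q+o(1)$ on $G$,
\item[(c)] for every site $x\in B(z,4.1L)$, we have $P_x^V(\tau\leq e^{\beta/2})=1-o(1)$ and $P_x^V(\tau\leq e^{\beta/2},\,S_\tau=a_+)=h^V(x)+o(1)$,
\item[(d)] with probability $1-o(1)$, the walk started at $a_\pm$ stays in $B(a_\pm,L/2)$ and at distance more than $1$ from $D$ until time $e^{2\beta}$.
\end{enumerate}
The errors are bounded by a deterministic sequence which tends to $0$ as $k\to\infty$ and does not depend on $q$, $x$ or $V$.
\end{proposition}

\begin{proof}
We construct the fences here. The four properties are checked in Lemmata \ref{gutter}, \ref{tune} and \ref{fast}.

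Let $A_\pm$ be the cluster of $a_\pm$ in $\{x\in\Lambda:\tW(x)\leq s-10w\}$. The set $N_\pm$ of points of $\R^d$ within Euclidean distance $5w$ of $A_\pm$ is connected, and $W\leq s-4w$ on it. With (\ref{basic}), this gives
\begin{equation}\label{nbhd}
N_\pm\subset z+L\mathcal{A}_\pm(U)\subset B(z,4.01L),\qquad N_+\cap N_-=\emptyset.
\end{equation}
Let $\rho_\pm(x)$ be the $\ell^1$-distance from $x\in\R^d$ to $A_\pm$. Then
\begin{equation}\label{band}
\tW\leq s-6w\ \text{ on }\{\rho_\pm\leq4w\},\qquad\tW\geq s-14w\ \text{ on }\{w\leq\rho_\pm\leq4w\}.
\end{equation}
For the second bound, note that the site of $A_\pm$ nearest to $x$ has a neighbor which is still nearer. This neighbor is not in $A_\pm$, so $\tW>s-10w$ there.

For $\theta\in[-10,10]$ put $\theta_\pm:=40\pm\theta$ and
\[
\Phi_\theta:=\theta_+\big(w-|\rho_+-2w|\big)^++\theta_-\big(w-|\rho_--2w|\big)^+,\qquad V_\theta:=\tW+\Phi_\theta.
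\]
By (\ref{nbhd}) and (\ref{band}), the two terms have disjoint supports, contained in $D\cap B(z,4.01L)$. We take $\Phi^q_{k,z}=\Phi_\theta$ for the value of $\theta$ given by Lemma \ref{tune}.
\end{proof}

The first lemma shows that the walk can travel freely along the foot of the fences. It uses the following form of a theorem of H.~Kesten and of J.-D.~Deuschel and \'A.~Pisztora, due to \'A.~Tim\'ar (\cite{Timar}, Lemma 2). Let $A\subset\Z^d$ be connected and $z\notin A$. Then the sites outside $A$ which are adjacent to $A$, and are joined to $z$ by a path avoiding $A$, form a $*$-connected set. Here two sites are $*$-adjacent if their $\ell^\infty$-distance is $1$.

\begin{lemma}\label{gutter}
There is a nonempty set $G\subset\Lambda\cap\{\rho_+>3w,\ \rho_->3w\}$ which satisfies (a) and such that, for every $\theta$,
\begin{itemize}
\item any two sites of $G$ are joined in $\Lambda$ by a path with $V_\theta\leq s+w$ at the midpoints of its edges,
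\item each site of $G$ is joined to $a_\pm$ in $\Lambda$ by a path with $V_\theta\leq s+(\theta_\pm-6)w$ at the midpoints of its edges.
\end{itemize}
\end{lemma}

\begin{proof}
The sets $\hA_\pm:=\Z^d\cap\{\rho_\pm\leq3w\}$ are connected. Let $G_\pm$ be the set of sites outside $\hA_\pm$ which are adjacent to $\hA_\pm$ and joined to $z$ by a path avoiding $\hA_\pm$.

Since the pass is open, some connected subset of $\R^d$ contains $B(z,rL)$ and $a_\mp$ and is disjoint from $N_\pm$. The vertices of the unit lattice cubes which meet it form a connected subset of $\Z^d\setminus\hA_\pm$. Thus $a_\mp$ and all the sites of $B(z,rL)$ are joined to $z$ outside $\hA_\pm$. Any path from one of these sites to $a_\pm$ visits $G_\pm$ just before it first enters $\hA_\pm$. So (a) holds for any $G\supset G_+\cup G_-$.

Next we join $G_+$ to $G_-$. By the definition of $s$, there is a continuous path from $a_+$ to $a_-$ on which $W\leq s+1$. It cannot leave $B(z,4.02L)$. Hence there is a lattice path in $\Lambda$ from $a_+$ to $a_-$ along which $\tW\leq s+w$. Let $\Gamma$ be its portion strictly between its first visit to $\hA_-$ and the preceding visit to $\hA_+$. By (\ref{nbhd}), $\Gamma$ is not empty. Its first site is adjacent to $\hA_+$ and is joined to $a_-$, hence to $z$, outside $\hA_+$. So this site lies in $G_+$. In the same way, the last site of $\Gamma$ lies in $G_-$. Put $G:=G_+\cup\Gamma\cup G_-$. It is disjoint from $\hA_+\cup\hA_-$, again by (\ref{nbhd}).

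On the edges of $\Gamma$ we have $\Phi_\theta=0$. The sets $G_\pm$ are $*$-connected. Two $*$-adjacent sites of $G_\pm$ are joined by a path of length at most $d$, along which $V_\theta\leq s-6w+50d\leq s$. This proves the first point. For the second, go to $G_\pm$, then to $a_\pm$ inside $\hA_\pm$, and use (\ref{band}).
\end{proof}

\begin{lemma}\label{tune}
For each $q\in[\eta,1-\eta]$ one can choose $\theta$ so that (b) holds. The choice is a measurable function of $W(z+\cdot)-W(z)$.
\end{lemma}

\begin{proof}
Consider first the network $\Lambda$ with potential $V_\theta$. The edges from $\{\rho_\pm=2w\}$ to $\{\rho_\pm=2w+1\}$ separate $a_\pm$ from $G$ and from $a_\mp$. At their midpoints,
\[
V_\theta\geq s-14w+\theta_\pm(w-1/2)\geq s+(\theta_\pm-15)w.
\]
Recall that $\Lambda$ has at most $e^w$ edges. Together with Lemma \ref{gutter}, this gives, for $g,g'\in G$,
\begin{equation}\label{res}
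\begin{gathered}
e^{s+(\theta_\pm-16)w}\leq R(g,a_\pm)\leq e^{s+(\theta_\pm-5)w},\\
R(a_+,a_-)\geq e^{s+(\theta_\pm-16)w},\qquad R(g,g')\leq e^{s+2w}.
\end{gathered}
\end{equation}
Let $g_0$ be the first site of $G_+$ in lexicographic order. By (\ref{hit}), $h^{V_\theta}(g_0)\leq e^{-9w}$ for $\theta=10$, and $h^{V_\theta}(g_0)\geq1-e^{-9w}$ for $\theta=-10$. By continuity there is a smallest $\theta$ with $h^{V_\theta}(g_0)=q$, and we choose it. For $g\in G$, (\ref{hit}) and the triangle inequality give
\[
|h^{V_\theta}(g)-q|\leq R(g,g_0)/R(a_+,a_-)\leq e^{-12w}.
\]

Now let $V$ satisfy (\ref{hyp}). The edges on which $V$ and $V_\theta$ differ are of two kinds. If $\tW<s-100w$ at the midpoint, the resistance is at most $e^{s-50w}$ in both networks. If $\tW>s+100w$, the conductance is at most $e^{-s-100w}$ in both. Changing the edges of the first kind alters any effective resistance by at most $e^{s-49w}$. Changing those of the second kind alters its inverse by at most $e^{-s-99w}$.

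By (\ref{res}), the three resistances between $g$, $a_+$ and $a_-$ lie in $[e^{s+14w},e^{s+46w}]$. Each of them is therefore multiplied by $1+O(e^{-50w})$, and their ratios are at most $e^{32w}$. By (\ref{hit}), $h^V(g)-h^{V_\theta}(g)=O(e^{-18w})$.
\end{proof}

\begin{lemma}\label{fast}
Properties (c) and (d) hold.
\end{lemma}

\begin{proof}
By (\ref{hyp}) and eligibility,
\begin{equation}\label{shape}
\big|V(x)-W(z)-\beta F\big((x-z)/L\big)\big|\leq\beta/10,\qquad x\in B(z,6L).
\end{equation}
The function $F$ is nonincreasing along the segment from any point of $B(0,5)$ to the nearer of the points $\pm2e_1$. So each $y\in\Lambda$ is joined to $\{a_+,a_-\}$ by a path in $\Lambda$ of length at most $CL$, along which $V\leq V(y)+\beta/5+C$. By (\ref{time}), the walk on $\Lambda$ satisfies $E_x[\tau]\leq CL^{d+1}e^{\beta/5}$. Hence $\tau\leq e^{\beta/2}$ with probability $1-o(1)$.

The walks on $\Lambda$ and on $\Z^d$ coincide until they come within distance $1$ of the sphere $|x-z|=5L$. Starting from $B(z,4.1L)$, this requires a climb of at least $8\beta$ by (\ref{shape}). So (c) follows from (\ref{climb}).

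Outside $\mathcal{C}_k$, the walk started at $a_\pm$ visits until time $e^{2\beta}$ only sites where $F((x-z)/L)<-4$. On $D$ we have $|F((x-z)/L)|\leq1$ by (\ref{basic}). This proves (d).
\end{proof}

\section{Proof of the main results}\label{S3}

\subsection{Proof of Theorem \ref{pass}}
We add a smooth function to $W$ in such a way that each pit is reached from the origin through a point of decrease, located exactly at the level of the pass.

Let $\kappa=1/200$. Apply Proposition \ref{descent} at $e_1/2$, and its mirror image at $-e_1/2$. Almost surely we get rational boxes $\Sigma_\pm\subset B(\pm e_1/2,1/10)$, with cross-sections $J_\pm$ and sets of levels $T_\pm$, such that $W$ oscillates by at most $\kappa/4$ on each box. Translate a density point of each $T_\pm$ close to $-\kappa$. This gives rational numbers $c_\pm$ such that
\[
T:=(T_++c_+)\cap(T_-+c_-)
\]
has positive measure and $-3\kappa/2\leq W+c_\pm\leq-\kappa/2$ on $\Sigma_\pm$. In particular $T\subset[-3\kappa/2,-\kappa/2]$.

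Write $\Sigma_+=[u_1,u_2]\times J_+$. On the tube $[0,2]\times J_+$ define
\[
U^*(v,y):=\begin{cases}
(v/u_1)\,(W(u_1,y)+c_+)&\text{if }0\leq v\leq u_1\quad\text{(inner part)},\\
W(v,y)+c_+&\text{if }u_1\leq v\leq u_2,\\
W(u_2,y)+c_++F(v,y)&\text{if }u_2\leq v\leq2\quad\text{(outer part)}.
\end{cases}
\]
Define $U^*$ symmetrically on $[-2,0]\times J_-$, and let $U^*=F$ on the hyperplane $\{v=0\}$. By Tietze's theorem, $U^*$ extends continuously to $B(0,6)$ with $|U^*-F|\leq3\kappa/2$. It satisfies
\begin{equation}\label{strict}
\begin{aligned}
&U^*>\max T\ \text{ on the hyperplane and on the inner parts},\\
&U^*<\min T\ \text{ on the outer parts}.
\end{aligned}
\end{equation}
For each rational choice of $\Sigma_\pm$ and $c_\pm$, consider the smooth compactly supported functions $g$ with $g(0)=0$ and $g=c_\pm$ on $\Sigma_\pm$. Fix in advance a countable family of them which is dense for the uniform norm on $B(0,6)$. The function $U^*-W$ lies in its closure. Hence, for some $g$ in a fixed countable set, $W+g$ satisfies (\ref{strict}) and $|W+g-F|\leq2\kappa$.

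Fix a smooth compactly supported $\chi$ with values in $[0,1]$, equal to $0$ on $B(0,1)$ and to $1$ on the sphere $|x|=2$. For $\alpha\in[0,4\kappa]$ put $U_\alpha:=W+g-\alpha\chi$. Then $|U_\alpha-F|\leq1/20$. Every path from $2e_1$ to $-2e_1$ meets the hyperplane, so $s(U_0)>\max T$. A half circle of radius $2$ shows that $s(U_{4\kappa})\leq-2\kappa<\min T$. The map $\alpha\mapsto s(U_\alpha)$ is $1$-Lipschitz and its range contains $T$. Therefore the set of $\alpha$ with $s(U_\alpha)\in T$ has positive measure.

Take such an $\alpha$ and let $t=s(U_\alpha)$. Let $y\in J_+$ be given by Proposition \ref{descent} for the level $t-c_+$. Consider the broken line through $0$, $(0,y)$, $(2,y)$ and $2e_1$. Along it, $U_\alpha\geq t$ up to the point of decrease, and $U_\alpha<t$ afterwards (on the last segment $F\leq-8$). The first portion avoids both sets $\mathcal{A}_\pm(U_\alpha)$ and the second lies in $\mathcal{A}_+(U_\alpha)$. So the broken line avoids $\mathcal{A}_-(U_\alpha)$. The same holds with the signs exchanged. As $U_\alpha(0)=0>t$, we conclude that $U_\alpha\in\mathcal{O}_r$ for some rational $r\in(0,1)$.

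By countability and Fubini's theorem, there are deterministic $g$, $\alpha$ and $r$ with $\bP(W+g-\alpha\chi\in\mathcal{O}_r)>0$. The theorem follows from (W2). \hfill$\square$

\subsection{Proof of Theorem \ref{split}}
From now on $r$ is given by Theorem \ref{pass}. We place fences at random positions and on all scales. Structures of all sizes were inserted in a stationary environment, for a different counterexample, by M.~Bramson and R.~Durrett \cite{BD}.

Let $p\in(0,1)$. Mark each pair $(k,z)$, $k\geq k_0$, $z\in\Z^d$, with probability $pL_k^{-d}$, independently of the other pairs and of $W$. A pair is \emph{active} if it is eligible and marked. Order the pairs lexicographically, first according to $k$. For an active pair $i=(k,z)$ write $\Phi_i=\Phi^{q_k}_{k,z}$ and $D_i=D_{k,z}$. Define
\begin{equation}\label{defV}
V^{\bq}:=\tW+Z,\qquad Z(x):=\sup_i\ \min\Big\{\Phi_i(x),\ \dist\Big(x,\bigcup_{j>i}D_j\Big)\Big\},
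\end{equation}
where $i$ and $j$ range over the active pairs. The minimum erases a fence inside the zones of higher rank. The zones do not depend on $\bq$, and the next lemma says that they are sparse.

\begin{lemma}\label{count}
For $1\leq b\leq20L_k$, the expected number of active pairs $(k,z)$ whose zone meets $B(0,b)$ is at most $Cp\,\alpha^{1/4}$, where $\alpha:=(k+\sqrt b)\,2^{-k}$.
\end{lemma}

\begin{proof}
By stationarity this expectation equals $pL^{-d}\,\bE[\#H]$. Here $H$ is the set of sites within distance $b$ of $D_{k,0}$ if $(k,0)$ is eligible, and is empty otherwise. We have $H\subset B(0,25L)$. For $x\in H$,
\[
|W(x)-s|\leq\omega_x:=101w+\sup_{B(x,b)}|W-W(x)|,
\]
and $\bE[\omega_x]\leq C\alpha\beta$. For distinct sites $x,x'$ it follows that
\begin{align*}
\bP(x,x'\in H)&\leq2\bP(\omega_0>\sqrt\alpha\,\beta)+\bP\big(|W(x)-W(x')|\leq2\sqrt\alpha\,\beta\big)\\
&\leq C\sqrt\alpha\,\big(1+\beta|x-x'|^{-1/2}\big).
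\end{align*}
Summing over $x$ and $x'$ gives $\bE[(\#H)^2]\leq C\sqrt\alpha\,L^{2d}$, and the lemma follows.
\end{proof}

\emph{Property (i).} By Lemma \ref{count}, the cube $[0,1]^d$ meets an active zone of scale larger than $k$ with probability at most $C2^{-k/5}$. Otherwise $Z\leq50C_1k$ on this cube. With (\ref{lip}), we see that $\sup_{[0,1]^d}|V^{\bq}-W|$ is bounded by a variable which has an exponential moment and does not depend on $\bq$. In particular $Z$ is finite, so $V^{\bq}$ is $K$-Lipschitz. The construction commutes with translations, and uses only the increments of $W$ and the marks. This gives stationarity and mixing. The logarithmic bound follows from the Borel--Cantelli lemma. We also obtain
\begin{equation}\label{unif}
\bP\big(|V^{\bq}-W|\leq\beta/20\text{ on }B(0,2L^2)\text{ for all }\bq\big)\longrightarrow1.
\end{equation}

\emph{Property (ii).} By (W2), $W\geq1$ on the unit sphere with positive probability. By (W1), almost surely there are arbitrarily large $a$ such that $W\geq\sqrt a$ on the sphere of radius $a$. So, by scaling, for each $\varepsilon>0$ there is $b$ such that, with probability at least $1-\varepsilon$, $W\geq6\beta$ on some sphere centered at $0$ of radius at most $bL$. On the event in (\ref{unif}), crossing this sphere before time $e^{2\beta}$ implies $\mathcal{C}_k$. By (\ref{climb}), (ii) holds uniformly in $\bq$.

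\emph{The events $\mathcal{G}_k$.} For $|z|\leq6L$, let $\mathcal{B}_{k,z}$ be the event that $(k,z)$ is marked and that the zone of some other active pair, of scale at least $k$, meets $B(0,20L)$. The mark of $(k,z)$ is independent of the second condition. Summing Lemma \ref{count} over the scales gives $\bP(\mathcal{B}_{k,z})\leq Cp^2L^{-d}$.

Let $\mathcal{I}_{k,z}$ be the event that $(k,z)$ is active and $\mathcal{B}_{k,z}$ does not occur. Zones are not empty, so for fixed $k$ these events are disjoint. On $\mathcal{I}_{k,z}$, the zones of higher rank are at distance at least $8L$ from $B(z,6L)$. The terms of lower rank in (\ref{defV}) are at most $50w$ and vanish on $D_{k,z}$. Hence
\begin{equation}\label{ok}
\text{on }\mathcal{I}_{k,z},\text{ the potential }V^{\bq}\text{ satisfies (\ref{hyp}) with }q=q_k.
\end{equation}
Put
\[
\mathcal{G}_k:=\bigcup_{|z|\leq rL}\mathcal{I}_{k,z},\qquad
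\mathcal{I}_k:=\bigcup_{|z|\leq6L}\mathcal{I}_{k,z},\qquad
\mathcal{B}_k:=\bigcup_{|z|\leq6L}\mathcal{B}_{k,z}.
\]
By Theorem \ref{pass}, (W1) and (\ref{close}), the probability of being eligible is bounded below for large $k$. So there are constants $0<c_2\leq C_2$, independent of $p$, $\eta$ and $k_0$, such that for large $k$
\begin{equation}\label{probs}
\bP(\mathcal{G}_k)\geq c_2p-C_2p^2,\qquad\bP(\mathcal{I}_k)\leq C_2p,\qquad\bP(\mathcal{B}_k)\leq C_2p^2.
\end{equation}
We now fix
\begin{equation}\label{choice}
p=\eta=\frac{c_2}{100\,C_2}.
\end{equation}
Then $\bP(\mathcal{G}_k)\geq c_2p/2$. On $\mathcal{G}_k$ the origin lies in $B(z,rL)$, so parts (a) and (b) of Proposition \ref{fence} give $h^V(0)=q_k+o(1)$. Parts (c) and (d) and the strong Markov property at $\tau$ complete the proof. \hfill$\square$

\subsection{Proof of Theorem \ref{main}}
Every $V^{\bq}$ satisfies (i) and (ii). It also satisfies (iii). Indeed, choose $k$ with $\beta\leq\log n\leq2\beta$, so that $(\log n)^2/4\leq L$. The ball $B(m_n,L)$ misses one of the two balls $B(a_\pm,L/2)$. By Theorem \ref{split}, the probability in (iii) is at least $\eta\,\bP(\mathcal{G}_k)-o(1)$.

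It remains to find $\bq$ for which (iv) holds. Let $f(x):=\max(-10,\min(x\cdot e_1,10))$. Let $\nu$ be uniform on the integers of $[e^\beta,2e^\beta]$ and independent of everything else. Denote by $\Psi_k(\bq)$ the annealed expectation of $f(S_\nu/L)$ in the potential $V^{\bq}$.

\begin{lemma}\label{flip}
For all large $k$, if $\bq$ and $\bq'$ differ only in that $q_k=1-\eta$ and $q'_k=\eta$, then $\Psi_k(\bq)-\Psi_k(\bq')\geq c_2p$.
\end{lemma}

\begin{proof}
Write $V$ and $V'$ for the two potentials. All the errors below are uniform in $\bq$. Let $\sigma$ be the entrance time of the walk into the union of the balls $B(z,4.1L)$ with $(k,z)$ active. The two potentials agree outside the corresponding balls of radius $4.01L$, so the walk stopped at $\sigma$ has the same law in both. Therefore
\begin{gather*}
\Psi_k(\bq)-\Psi_k(\bq')=\mathbb{E}\big[\Delta(S_\sigma,\nu-\sigma);\ \sigma\leq\nu\big],\\
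\text{where}\quad\Delta(x,j):=E_x^V[f(S_j/L)]-E_x^{V'}[f(S_j/L)].
\end{gather*}

We first discard two negligible events. Since $\nu$ is independent of $\sigma$, the probability that $0\leq\nu-\sigma\leq e^{0.9\beta}$ is $o(1)$. The probability that $\sigma\leq\nu$ and the ball entered has a center with $|z|>6L$ is also $o(1)$. Indeed, by (ii) we may assume that the walk stays in $B(0,L^2)$. It has to go from distance $6L$ to distance $5L$ from $z$. On the event in (\ref{unif}) this is a climb of at least $9\beta$, and (\ref{climb}) applies. What remains of $\{\sigma\leq\nu\}$ is contained in $\mathcal{I}_k\cup\mathcal{B}_k$.

We now work on $\mathcal{I}_{k,z}$, where by (\ref{ok}) Proposition \ref{fence} applies to both potentials. Let $x\in B(z,4.1L)$ and $e^{0.9\beta}\leq j\leq2e^\beta$. Under $P_x$ the parity of $\tau$ is fixed. Let $j'\in\{j-1,j\}$ have the parity of $j-\tau$, and put $f_\pm:=E^V_{a_\pm}[f(S_{j'}/L)]$. By (\ref{shape}), $\mu(y)\leq Ce^{\beta/5}\mu(a_\pm)$ for $y\in B(a_\pm,L/2)$. So by (\ref{spec}) and (d), replacing $j'$ by a time of the same parity in $[j-e^{\beta/2},j]$ changes $f_\pm$ by at most
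\[
CL^de^{\beta/10}e^{\beta/2}e^{-0.9\beta}+o(1)=o(1).
\]
By (d) again, replacing $V$ by $V'$ changes $f_\pm$ by $o(1)$, and
\[
3-o(1)\leq f_+-f_-\leq5+o(1).
\]
With (c) and the strong Markov property at $\tau$, we obtain
\[
\Delta(x,j)=\big(h^V(x)-h^{V'}(x)\big)(f_+-f_-)+o(1).
\]

By (a), $G$ separates $x$ from $a_-$ or from $a_+$. In the first case $h^V(x)\geq1-\eta-o(1)$, and in the second $h^{V'}(x)\leq\eta+o(1)$, both by (b). In either case $\Delta(x,j)\geq-5\eta-o(1)$. On $\mathcal{G}_k$ we have $\sigma=0$ and $h^V(0)-h^{V'}(0)=1-2\eta+o(1)$, so that $\Delta(0,\nu)\geq2$ for large $k$. Finally $|\Delta|\leq20$ everywhere. Thus
\[
\Psi_k(\bq)-\Psi_k(\bq')\geq2\bP(\mathcal{G}_k)-5\eta\bP(\mathcal{I}_k)-20\bP(\mathcal{B}_k)-o(1).
\]
By (\ref{probs}) and (\ref{choice}), the right-hand side is at least $1.7\,c_2p-o(1)$.
\end{proof}

To conclude, let $(\varepsilon_k)$ be independent uniform signs, and let $q_k=1-\eta$ if $\varepsilon_k=1$ and $q_k=\eta$ otherwise. By Lemma \ref{flip},
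\[
E[\varepsilon_k\Psi_k(\bq)]\geq c_2p/2\qquad\text{for all large }k.
\]
Suppose that $S_n/(\log n)^2$ converged in law for every realization of $\bq$. Since $(\log\nu)^2/L\to1$ uniformly, $\Psi_k(\bq)$ would converge boundedly to some $\Psi(\bq)$. But $E[\varepsilon_k\Psi(\bq)]\to0$ by Bessel's inequality, a contradiction. Hence there is a deterministic sequence $\bq$ for which (iv) holds, and $V=V^{\bq}$ has all the properties stated in Theorem \ref{main}. \hfill$\square$

\end{document}
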